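\documentclass[a4paper,12pt,reqno,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{geometry,amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Ag}{\mathcal{A}_g}
\newcommand{\Hg}{\mathcal{H}_g}
\newcommand{\gG}{\mathbf{G}}
\newcommand{\gH}{\mathbf{H}}
\newcommand{\gM}{\mathbf{M}}
\newcommand{\gP}{\mathbf{P}}
\newcommand{\Gad}{\mathbf{G}^{\mathrm{ad}}}
\newcommand{\gGSp}{\mathbf{GSp}}
\newcommand{\gSp}{\mathbf{Sp}}
\newcommand{\gSL}{\mathbf{SL}}
\newcommand{\Qalg}{\overline{\bQ}}
\newcommand{\defterm}[1]{\textbf{#1}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\denom}{denom}
\DeclareMathOperator{\re}{Re}
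\DeclareMathOperator{\im}{Im}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{setup}[lemma]{Set-up}
\newtheorem{conjecture}[lemma]{Conjecture}

\title[Hecke translates and linear algebra]{Unlikely intersections with Hecke translates by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give short proofs of Orr's theorems on the intersections of a curve with the Hecke translates of a special subvariety: the conditional theorem for all Shimura varieties, and the two unconditional theorems for $\Ag\times\Ag$.

Intersection points are counted by a descent on rational linear subspaces, without o-minimality or a functional transcendence theorem. For curves with a transcendental field of definition, a calculation with $2\times2$ matrices replaces super-approximation, gonality and point counting, and removes the restriction on the degrees of the isogenies.
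\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to simplify the proofs of the results of \cite{Orr}, which concern the following case of the Zilber--Pink conjecture. A subvariety of a Shimura variety is \defterm{Hodge generic} if no proper special subvariety contains it.

\begin{conjecture}\label{zp}
A Hodge generic irreducible curve in a Shimura variety has only finitely many points lying on Hecke translates of a given special subvariety of codimension at least~$2$.
\end{conjecture}

Orr deduces this from two arithmetic conjectures \cite[Theorem~3.4]{Orr}, and obtains two unconditional cases \cite[Theorems 1.3 and~1.4]{Orr}. We prove all three theorems at full strength. The conditional one is Theorem~\ref{conditional} below.

The main task is to show that only $O(T^\epsilon)$ intersection points have complexity at most $T$. We attach to each point an integer vector in a subspace $F(z)\subset\bC^n$ which moves holomorphically along the curve. Because the codimension is at least~$2$, we can make $\dim F(z)$ a very small fraction of $n$. Using monodromy, we can also arrange that $F(z)$ generically occupies a small fraction of \emph{every} rational subspace $U$. Taylor's formula then distributes the vectors lying in $U$ among a few subspaces of half the dimension. We repeat this until the dimension is zero.

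\subsection{Unconditional results}

Let $\Ag$ be the moduli space of principally polarised abelian varieties of dimension $g\geq2$, and let $A_s$ correspond to $s\in\Ag$. For a curve $V\subset\Ag\times\Ag$, pull back the Baily--Borel bundle of weight one forms to the smooth projective model of $V$ by the projections $p_1,p_2$. Let $d_1,d_2$ be the degrees obtained. We call $V$ \defterm{asymmetric} if $d_1\neq d_2$.

\begin{theorem}\label{asymmetric}
Let $V\subset\Ag\times\Ag$ be a Hodge generic, asymmetric, irreducible curve over $\Qalg$. Only finitely many $(s_1,s_2)\in V$ are such that $A_{s_1}$ and $A_{s_2}$ are isogenous and $\End A_{s_1}\cong\bZ$.
\end{theorem}

\begin{theorem}\label{transcendental}
Let $V\subset\Ag\times\Ag$ be a Hodge generic irreducible curve and $K\subset\bC$ an algebraically closed field. Assume that the Zariski closure of $p_1(V)$ is defined over $K$, while $V$ is not. Then only finitely many $(s_1,s_2)\in V$ admit a polarised isogeny $A_{s_1}\to A_{s_2}$.
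\end{theorem}

In \cite[Theorem~1.4]{Orr} the degree of the isogeny is also required to be $b$-th-power-free, for a fixed $b$.

\subsection{Previous results}

Orr's proof follows Habegger and Pila \cite{HP12}. It uses their refinement \cite{HP16} of the Pila--Wilkie theorem, the definability of the uniformisation map in an o-minimal structure, a functional transcendence theorem of Gao, and the results of \cite{OrrSiegel} on Siegel sets. For Theorem~\ref{transcendental} it adds Salehi Golsefidy's super-approximation theorem and the gonality bound of Ellenberg, Hall and Kowalski.

We use none of these. Our count rests on Andr\'e's theorem on monodromy and Schmid's description of one-variable degenerations. Theorem~\ref{transcendental} needs only Andr\'e's theorem and strong approximation, both of which Orr also uses. The Galois bound for Theorem~\ref{asymmetric} is not new: we repeat Orr's short deduction of it from the Masser--W\"ustholz theorem.

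Daw and Ren \cite{DR} prove a conditional theorem in all dimensions. Broad results for varieties not defined over $\Qalg$ appear in \cite{PS,BD,KT,ADEF}. These works depend on Ax--Schanuel theorems. A recent preprint on the general conjecture \cite{OAI} is cited in \cite{ADEF}; we have not seen it and make no comparison with it.

Several ingredients of our count have precedents. The determinant estimate is that of Bombieri and Pila \cite{BP}, and Binyamini and Novikov \cite{BN} use holomorphic functions for such counts in the subanalytic setting. Lemma~\ref{cover} is an elementary substitute for Yomdin--Gromov parametrisation. Lemma~\ref{quotient} is a Harder--Narasimhan argument, close to the submodularity lemma of \cite{ABRS}. Daw and Orr \cite{DO} encode special subvarieties by vectors, and bounds related to Lemma~\ref{height} occur in \cite{DO,BGST,Urb}. The new point is that monodromy allows an induction on linear subspaces, so that no algebraic part has to be analysed.

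\subsection{Outline of paper}

Section~\ref{sec:def} fixes notation and states the theorems of Andr\'e and Schmid. Section~\ref{sec:cond} contains the count and the conditional theorem. Theorems \ref{asymmetric} and~\ref{transcendental} are proved in sections \ref{sec:asym} and~\ref{sec:trans}. The last section is independent of the two before it.

\section{Definitions and notation}\label{sec:def}

\subsection{Shimura varieties and Hecke translates}

Let $(\gG,X)$ be a Shimura datum, $X^+$ a component of $X$ and $\check X$ its compact dual. Let $\gG(\bQ)_+$ be the stabiliser of $X^+$, let $\Gamma\subset\gG(\bQ)_+$ be a congruence subgroup, and write $\pi\colon X^+\to S=\Gamma\backslash X^+$. We give $S$ its canonical model, and take all curves to be closed. A sub-Shimura datum $(\gH,X_\gH)$ with a component $X_\gH^+\subset X^+$ defines a special subvariety $\pi(X_\gH^+)$. Its \defterm{Hecke translates} are
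\[ S_{\gH,\gamma}=\pi(\gamma X_\gH^+),\qquad\gamma\in\gG(\bQ)_+. \]

For $\gamma\in\gGSp_{2g}(\bQ)_+$, let $T_\gamma\subset\Ag\times\Ag$ be the translate of the diagonal by $(1,\gamma)$. It is defined over $\Qalg$, finite over each factor, and of codimension $g(g+1)/2\geq3$. There is a polarised isogeny $A_{s_1}\to A_{s_2}$ of degree $N$ exactly when $(s_1,s_2)\in T_\gamma$ for an integral $\gamma$ of determinant $N$, namely its matrix on homology.

\subsection{Monodromy and degeneration}\label{ssec:hodge}

Let $V\subset S$ be a Hodge generic irreducible curve. Let $C$ be the normalisation of a component of its preimage at a neat level, with smooth compactification $\bar C$ and universal cover $\tilde C$. The surjection $C\to V$ lifts to $\xi\colon\tilde C\to X^+$, and the image of $\xi$ is stable under the monodromy group $\Lambda\subset\Gamma$. Since $V$ is Hodge generic, no proper $\bQ$-subgroup of $\Gad$ contains the images of all the homomorphisms $\xi(z)$. Let $\gM$ be the identity component of the Zariski closure of the image of $\Lambda$ in $\Gad$.

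\begin{theorem}[{\cite[Theorem~1]{And}}]\label{andre}
The group $\gM$ is normal in $\Gad$.
\end{theorem}

Thus $\Gad=\gM\times\gG_2$, and correspondingly $X^+=X_1^+\times X_2^+$. The $X_2^+$-coordinate of $\xi$ descends to a bounded holomorphic map on a finite cover of $C$, so it is constant. In particular, if $S=\Ag$ then $\Lambda$ is Zariski dense in $\gSp_{2g}$.

Let $E$ be a faithful $\bQ$-representation of $\Gad$, with a $\Gamma$-stable lattice $E_\bZ$. It gives a polarised variation of Hodge structures of weight zero \cite[\S1.1]{Del}. Thus there is an invariant rational symmetric form $Q$ for which the \defterm{Hodge form} $Q(\,\cdot\,,x(i)\,\cdot\,)$ is positive definite at every $x\in X^+$.

Choose a local coordinate $q$ at a point of $\bar C$ and put $q=e^{-z}$, so that $\xi$ gives a function on a right half-plane. A \defterm{strip} is a set
\[ B=\{z:\re z\geq\sigma_0,\ |\im z|\leq\pi\} \]
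with $\sigma_0$ large. Fix $x_0\in X^+$.

\begin{theorem}[{\cite[Theorem~4.9 and Corollary~5.29]{Sch}}]\label{schmid}
In this situation:
\begin{enumerate}[(i)]
\item $\xi(z)=\exp(z\mathfrak n)\,\beta(e^{-z})\,x_0$ in $\check X$, where $\mathfrak n\in\operatorname{Lie}\Gad_\bC$ is nilpotent and $\beta$ is a holomorphic germ at $0$ with values in $\Gad(\bC)$.
\item There are a strip $B$ and finitely many $\bQ$-bases of $E$ such that, for each $z\in B$, the Hodge form at $\xi(z)$ is Siegel reduced in one of these bases. That is, its matrix is $u^{\mathrm t}\diag(t_1^2,t_2^2,\dotsc)u$, where $u$ is upper triangular unipotent with bounded entries and $0<t_1\ll t_2\ll\dotsb$.
\end{enumerate}
\end{theorem}

Schmid states (ii) using Siegel sets for the orthogonal group of $Q$. For the translation into reduced forms, see \cite[Proposition~3.2]{BGST}.

\subsection{Other definitions}

We write $|v|$ for the largest modulus of a coordinate of $v$ in a fixed basis. Let $\cR$ be the ring of polynomials in $z$ whose coefficients are convergent power series in $e^{-z}$. Its elements are holomorphic functions on right half-planes. A property of $z$ holds \defterm{generically} if it holds outside a discrete set.

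\section{Conditional Zilber--Pink for Hecke translates}\label{sec:cond}

\begin{setup}\label{setup}
Let $V\subset S$ be a Hodge generic irreducible curve and $(\gH,X_\gH)$ a sub-Shimura datum with $\dim X-\dim X_\gH\geq2$. Fix a faithful $\bQ$-representation $\rho$ of $\gG$ and put
\[ N(\gamma)=\max\bigl(\denom\rho(\gamma),\ |\det\rho(\gamma)|\,(\denom\rho(\gamma))^{\dim\rho}\bigr), \]
where $\denom$ is the largest denominator of an entry.
\end{setup}

\begin{theorem}\label{conditional}
In Set-up~\ref{setup}, take $\Omega\subset\gG(\bQ)_+$ and $\Sigma\subset\bigcup_{\gamma\in\Omega}S_{\gH,\gamma}$. For $s\in\Sigma$ let $N(s)$ be the least $N(\gamma)$ with $\gamma\in\Omega$ and $s\in S_{\gH,\gamma}$. Let $L$ be a finitely generated field of definition of $V\subset S$. Assume that:
\begin{enumerate}[(a)]
\item for some $\delta>0$, we have $\#(\Aut(\bC/L)\cdot s)\gg N(s)^\delta$ for all $s\in V\cap\Sigma$;
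\item for every $\kappa>0$, each $S_{\gH,\gamma}$ with $\gamma\in\Omega$ is defined over a number field of degree $O_\kappa(N(\gamma)^\kappa)$.
\end{enumerate}
Then $V\cap\Sigma$ is finite.
\end{theorem}

Hypotheses (a) and (b) are Conjectures 3.2 and~3.3 of \cite{Orr}. The theorem will follow at once from an unconditional estimate.

\begin{theorem}\label{count}
In Set-up~\ref{setup}, for all $\epsilon>0$ and $T\geq1$,
\[ \#\Bigl(V\cap\bigcup_{N(\gamma)\leq T}S_{\gH,\gamma}\Bigr)\ll_\epsilon T^\epsilon. \]
\end{theorem}

\subsection{Integer vectors in a family of subspaces}

\begin{proposition}\label{descent}
Let $A$ be a matrix over $\cR$ with $n$ columns and let $m$ be a positive integer. Suppose that, for each subspace $U\subset\bQ^n$, generically
\begin{equation}\label{small}
\dim(U_\bC\cap\ker A(z))\leq\frac{\dim U}{8m}.
\end{equation}
Then there is a strip $B$ such that, for $H\geq1$, the number of $z\in B$ for which $\ker A(z)$ contains some $v\in\bZ^n$ with $0<|v|\leq H$ is $O(H^{10\log_2(2n)/m})$.
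\end{proposition}

The analysis needed is contained in the following lemma, which we prove after the proposition.

\begin{lemma}\label{cover}
Fix a finite-dimensional $\bC$-subspace $\cV\subset\cR$ and integers $e\geq0$, $m\geq1$. There is a strip $B$ such that, uniformly for non-zero $a_0,\dotsc,a_e\in\cV$ and small $r>0$:
\begin{enumerate}[(i)]
\item $a_0$ has $O(1)$ zeros in $B$;
\item the set $\Xi=\{z\in B:|a_0(z)|=\max_i|a_i(z)|>0\}$ is a union of $O(r^{-5})$ pieces, on each of which every $a_i/a_0$ is within $O(r^m)$ of a polynomial of degree less than $2m$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{descent}]
Let $\cV$ be spanned by the products of at most $n$ entries of $A$, and take $B$ from Lemma~\ref{cover}. For $U\subset\bQ^n$, let $Z(U)$ be the set of $z\in B$ for which a vector $v$ as in the statement can be found in $U$. We claim that $Z(U)$ is covered by $O(1)$ points and $O(H^{10/m})$ sets $Z(U')$ with $\dim U'\leq\frac12\dim U$, with constants independent of $U$. Since $Z(0)$ is empty, at most $\log_2(2n)$ applications of this claim prove the proposition.

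Let $k=\dim U>0$. Identify $U$ with $\bQ^k$ by keeping $k$ suitable coordinates. Integer vectors remain integral and do not grow. The restriction of $A$ to $U$ becomes a matrix $A_U$ whose minors lie in $\cV$. Its generic rank is $k-f$, with $f\leq k/(8m)$. Let $a_0,\dotsc,a_e$ be its non-zero minors of size $k-f$, and discard their $O(1)$ common zeros. If $f=0$, nothing is left of $Z(U)$.

Suppose that $f>0$. By symmetry, it is enough to treat the points at which $a_0$ is the largest of these minors. By Cramer's rule, each $v\in\ker A_U(z)$ equals $W(z)v'$, where $v'$ consists of $f$ of the coordinates of $v$, and $W$ is a $k\times f$ matrix with entries of the form $0$ or $\pm a_i/a_0$. On a piece given by Lemma~\ref{cover},
\[ W(z)=\sum_{j<2m}W_jz^j+O(r^m). \]
So all the vectors $v$ arising from this piece lie within $O(Hr^m)$ of one subspace of dimension at most $2mf$, spanned by the columns of the $W_j$.

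The exterior product of any $4mf$ of these vectors therefore has size
\[ O\bigl(H^{2mf}(Hr^m)^{2mf}\bigr). \]
This is less than $1$ when $r$ is a small constant multiple of $H^{-2/m}$. The exterior product is integral, so it vanishes. Hence the vectors from the piece span a rational subspace of dimension less than $4mf\leq k/2$. There are $O(r^{-5})=O(H^{10/m})$ pieces.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{cover}]
Put $\ell=m\log(1/r)$. Each set deleted below is a union of $O(1)$ intervals of length $O(\ell)$.

\emph{Step 1: rational functions.}
Consider $O(1)$ non-zero rational functions $R_i$ of degree $O(1)$, and a subset of $\bC$ on which they are all $O(1)$. We cover this subset by $O(\ell r^{-2})$ pieces on which each $R_i$ is within $O(r^m)$ of a polynomial of degree less than $m$.

Let $Z$ consist of $0$ and all the zeros and poles. Make each point of $Z$ a piece, and sort the other points by their nearest point in $Z$. After a translation, we may suppose that this nearest point is $0$. Delete the values of $t=\log|z|$ within $\ell$ of $\log|\zeta|$ for some $\zeta\in Z\setminus\{0\}$. On each remaining interval, factorisation gives $R_i=c_iz^{k_i}(1+O(r^m))$. For $k_i\neq0$, delete also the $t$ with $\bigl|\log|c_i|+k_it\bigr|\leq\ell$. The part of our set over each remaining interval is then a single piece, on which each $R_i$ is constant up to $O(r^m)$.

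The points with deleted $t$ are covered by $O(\ell r^{-2})$ discs $|z-z_0|\leq r|z_0|$ centred at such points. For $|z-z_0|\leq|z_0|/2$, each $|z-\zeta|$ is within a factor $2$ of $|z_0-\zeta|$, so $R_i(z)=O(1)$. Taylor's formula gives the required polynomials.

\emph{Step 2: discs of radius $1$.}
Expand $a\in\cV\setminus\{0\}$ as $\sum_{k\geq0}P_k(z)e^{-kz}$. Choose $p\geq1$ so that all the $P_k$ have degree at most $p$ and the truncation $a\mapsto a^*=\sum_{k\leq p}P_ke^{-kz}$ is injective on $\cV$. Let $\|a\|$ be the largest modulus of a coefficient of $P_0,\dotsc,P_p$. Within distance $4$ of $B$,
\begin{equation}\label{tail}
|a-a^*|\ll\|a\|\,|z|^pe^{-(p+1)\re z}.
\end{equation}
For $z_0\in B$, the function $a^*(z_0+w)$ is a combination of the linearly independent functions $w^je^{-kw}$ with $j,k\leq p$. Some coefficient has modulus $\gg\|a\|\,|z_0|^{-p}e^{-p\re z_0}$. If $\sigma_0$ is large, then \eqref{tail} and the equivalence of norms in finite dimension give
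\[ \sup_{|w|\leq4}|a(z_0+w)|\ll\sup_{|w|\leq1}|a(z_0+w)|. \]
Scale $a$ so that the supremum on the right is $1$. By the theorems of Montel and Hurwitz there are $O(1)$ zeros in $|w|\leq3$. Divide by the monic polynomial with these zeros. The quotient has modulus $O(1)$ by the maximum principle, and $\gg1$ somewhere in $|w|\leq1$. By Harnack's inequality its modulus is $\asymp1$ on $|w|\leq2$.

Thus $a_i/a_0=R_ib_i$, with $R_i$ rational of degree $O(1)$ and $b_i$ holomorphic of modulus $\asymp1$ on $|w|\leq2$. Apply Step~1 to the $R_i$, and Taylor's formula to the $b_i$ on $O(r^{-2})$ discs of radius $r$. Multiplying the approximations covers the part of $\Xi$ in $|w|\leq1$ by $O(\ell r^{-4})$ pieces.

\emph{Step 3: the strip.}
By a \emph{term} we mean a non-zero summand $P_ke^{-kz}$ of one of the $a_i^*$. Delete the values of $\sigma=\re z$ within $4p$ of the real part of a zero of a term. Over the remaining intervals, $|P_k'/P_k|\leq1/4$. For two terms with different $k$, the logarithm of the modulus of their ratio therefore has $\sigma$-derivative at least $1/2$ in absolute value, and varies by $O(1)$ across the strip. After further deletions, over each remaining interval, one of any two such terms is everywhere at most $r^m$ times the other in modulus.

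Moreover $|z-\zeta|\gg(1+|\zeta|)/|z|$ there for each zero $\zeta$ of a term. So the largest term of $a_i^*$ has modulus $\gg\|a_i\|\,|z|^{-p}e^{-p\sigma}$. After we delete an initial interval, \eqref{tail} shows that $a_i$ is its largest term times $1+O(r^m)$. On the part of $\Xi$ over a remaining interval, each $a_i/a_0$ is thus either $O(r^m)$ or $R_i(1+O(r^m))$, with $R_i$ rational of degree at most $p$. Step~1 applies to this part.

Over the deleted intervals, $B$ is covered by $O(\ell)$ discs as in Step~2. In total there are $O(\ell^2r^{-4})=O(r^{-5})$ pieces, which proves (ii). All zeros of $a_0$ in $B$ lie in these discs, so fixing $r$ proves (i).
\end{proof}

\subsection{From Hecke translates to subspaces}

We return to Set-up~\ref{setup}, and may assume that $V$ meets some Hecke translate. The image $\gH'$ of $\gH$ in $\Gad$ is reductive. Hence it is the stabiliser of a vector $v_0$ in a $\bQ$-representation $E$ of $\Gad$ \cite[Theorem~3.8]{BHC}, which we may take to be faithful. We use the notation of section~\ref{ssec:hodge}, with $x_0\in X_\gH^+$.

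Let $\gP\subset\Gad(\bC)$ be the stabiliser of $x_0\in\check X$. Put
\[ \cO=\Gad(\bC)v_0,\qquad\cO_x=\beta\gP v_0\quad\text{for }x=\beta x_0\in\check X. \]
If $x\in\gamma X_\gH^+$, then $x=\gamma hx_0$ with $h\in\gH(\bR)$, so $\gamma v_0\in\cO_x$. Furthermore
\[ \dim\cO-\dim\cO_x=\dim\Gad/\gP-\dim\gH'/(\gH'\cap\gP)=\dim X-\dim X_\gH\geq2. \]

For a large integer $D$, let $\phi(w)=(1,w)^{\otimes D}\in(\bC\oplus E_\bC)^{\otimes D}$. Rational points are Zariski dense in $\cO$, so the span of $\phi(\cO)$ is the complexification of a $\bQ$-representation $E_D$. Let $F_x$ be the span of $\phi(\cO_x)$; then $F_{\beta x}=\beta F_x$. These spans are dual to the spaces of polynomial functions of degree at most $D$ on $\cO$ and $\cO_x$. By the growth of Hilbert functions, $\dim E_D\asymp D^{\dim\cO}$ and $\dim F_x\ll D^{\dim\cO-2}$. So we can choose an integer $m$ with
\begin{equation}\label{ratio}
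m\gg D^2,\qquad\dim F_x<\frac{\dim E_D}{8m}.
\end{equation}

\begin{lemma}\label{quotient}
There is a linear surjection $\theta\colon E_D\to\bQ^n$ such that $\theta(\phi(w))\neq0$ for all $w\in\cO$ and, for each subspace $U\subset\bQ^n$, generically
\[ \dim\bigl(U_\bC\cap\theta(F_{\xi(z)})\bigr)\leq\frac{\dim U}{8m}. \]
\end{lemma}

\begin{proof}
We first show that $\gM(\bC)$ is transitive on $\cO$. The $X_2^+$-coordinate of $\xi$ is constant, and the image of $\xi$ meets $\gamma X_\gH^+$ for some rational $\gamma$. So every $\xi(z)$ factors through the product of $\gM$ and the projection of $\gamma\gH'\gamma^{-1}$ to $\gG_2$. As $V$ is Hodge generic, this projection is $\gG_2$. Hence $\Gad(\bC)=\gM(\bC)\gH'(\bC)$, which gives transitivity.

For a $\bQ$-subspace $U\subset E_D$, let $f(U)$ be the generic dimension of $U_\bC\cap F_{\xi(z)}$, where $z\in\tilde C$. Put $\psi(U)=f(U)-\dim U/(8m)$. This function takes finitely many values, is $\Lambda$-invariant, and satisfies
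\[ \psi(U+U')+\psi(U\cap U')\geq\psi(U)+\psi(U'). \]
A sum of subspaces maximising $\psi$ therefore maximises $\psi$. The largest such subspace $U_0$ is stable under $\Lambda$, and hence under $\gM$. By \eqref{ratio}, $\psi(E_D)<0=\psi(0)$, so $U_0\neq E_D$. By transitivity, $U_{0,\bC}$ contains no $\phi(w)$.

Let $\theta$ be the quotient map by $U_0$. If $U'=\theta^{-1}(U)$, then the generic dimension to be bounded is $f(U')-f(U_0)$. The required inequality is $\psi(U')\leq\psi(U_0)$.
\end{proof}

\subsection{Point counting}

\begin{lemma}\label{height}
Let $B$ be as in Theorem~\ref{schmid}(ii). If $z\in B$ and $v\in E_\bZ$ is fixed by $\xi(z)(i)$, then $|v|\ll Q(v,v)$.
\end{lemma}

\begin{proof}
Assume that $v\neq0$. Work in a basis given by Theorem~\ref{schmid}(ii), and put $y=uv$ and $b=Q(v,v)^{1/2}$. The hypothesis gives $Qv=u^{\mathrm t}\diag(t_j^2)y$, and so $b^2=\sum t_j^2y_j^2$. Let $k$ be the first index with $y_k\neq0$. Then $(Qv)_k=t_k^2y_k$ is a non-zero rational number with bounded denominator, so $1\ll t_k^2|y_k|\leq t_kb$. For $j\geq k$ we get $|y_j|\leq b/t_j\ll b/t_k\ll b^2$. Finally $v=u^{-1}y$, and $u^{-1}$ is bounded.
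\end{proof}

\begin{proof}[Proof of Theorem~\ref{count}]
The matrix entries of $\gamma$ on $E$ are fixed polynomials over $\bQ$ in the entries of $\rho(\gamma)$ and $\det\rho(\gamma)^{-1}$. So there is a constant $c$ such that, whenever $N(\gamma)\leq T$, some positive integer $d\ll T^c$ satisfies $d\gamma v_0\in E_\bZ$.

Fix $D$, and scale $\theta$ so that it sends the integral tensors in $E_D$ into $\bZ^n$. A strip covers a punctured neighbourhood of the corresponding point of $\bar C$. By compactness, it suffices to prove the bound on some strip at each point of $\bar C$.

By Theorem~\ref{schmid}(i), $\theta(F_{\xi(z)})$ is spanned by the columns of a matrix over $\cR$. Take a basis of its left kernel over the fraction field of $\cR$, clear denominators, and use these as the rows of a matrix $A$. Then $\theta(F_{\xi(z)})\subset\ker A(z)$ for all $z$, with equality generically. By Lemma~\ref{quotient}, $A$ satisfies \eqref{small}.

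Suppose that a point $z$ of the strip maps into $S_{\gH,\gamma}$, with $N(\gamma)\leq T$. Then $\xi(z)\in\gamma'X_\gH^+$ for some $\gamma'\in\Gamma\gamma$. The vector $w=\gamma'v_0$ lies in $\cO_{\xi(z)}$ and is fixed by $\xi(z)(i)$. Since $dw\in E_\bZ$ and $Q(w,w)=Q(v_0,v_0)$, Lemma~\ref{height} gives $|dw|\ll d^2$. Therefore
\[ d^D\theta(\phi(w))=\theta\bigl((d,dw)^{\otimes D}\bigr) \]
is a non-zero integer vector in $\ker A(z)$, of size $O_D(T^{2cD})$.

By Proposition~\ref{descent}, a suitable strip contains
\[ O_D\bigl(T^{20cD\log_2(2n)/m}\bigr) \]
such points $z$. Since $m\gg D^2$ and $n\ll D^{\dim\cO}$, the exponent is $O((\log D)/D)$. This is less than $\epsilon$ for large $D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{conditional}]
Let $s\in V\cap\Sigma$, and choose $\gamma\in\Omega$ with $s\in S_{\gH,\gamma}$ and $N(\gamma)=N(s)$. By (b), $S_{\gH,\gamma}$ is defined over an extension $L'/L$ of degree $O(N(s)^{\delta/2})$. The orbit $\Aut(\bC/L')\cdot s$ lies in $V\cap S_{\gH,\gamma}$, and by (a) it has $\gg N(s)^{\delta/2}$ elements. Theorem~\ref{count} with $\epsilon=\delta/4$ shows that $N(s)$ is bounded. A second application shows that $V\cap\Sigma$ is finite.
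\end{proof}

\section{Unconditional Zilber--Pink: asymmetric curves}\label{sec:asym}

The lower bound for Galois orbits in this section follows \cite[section~5]{Orr}, which adapts \cite{HP12}. Let $h_F$ be the stable Faltings height, and $h_{BB}\geq2$ a Weil height for the Baily--Borel bundle. We use three facts about points $s_1,s_2\in\Ag(\Qalg)$.
\begin{enumerate}
\item $h_F(A_{s_1})=h_{BB}(s_1)+O(\log h_{BB}(s_1))$ \cite[p.~356]{Fal}.
\item If there is an isogeny $A_{s_1}\to A_{s_2}$ of degree $N$, then $|h_F(A_{s_1})-h_F(A_{s_2})|\ll\log N$ \cite[Lemma~5]{Fal}.
\item If $A_{s_1}$ and $A_{s_2}$ are isogenous, and are defined with their polarisations over a number field of degree $d$, then some isogeny between them has degree $\ll(d\max(1,h_F(A_{s_1})))^\kappa$. Here $\kappa$ and the implied constant depend only on $g$ \cite{MW}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{asymmetric}]
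Let $L$ be a number field of definition of $V$. Let $s=(s_1,s_2)$ be a point as in the theorem, and $N$ the least degree of an isogeny $A_{s_1}\to A_{s_2}$. This isogeny is polarised because $\End A_{s_1}\cong\bZ$. Each $V\cap T_\gamma$ is finite and defined over $\Qalg$, so $s$ is algebraic. Put $d=[L(s):L]$.

Let $h\geq1$ be a Weil height for a divisor of degree one on the smooth projective model of $V$, evaluated at a point above $s$. By (1) and the height machine, for each $\eta>0$,
\[ |h_F(A_{s_i})-d_ih|\leq\eta h+O_\eta(1)\qquad(i=1,2). \]
Since $d_1\neq d_2$, fact (2) gives $h\ll\log2N$. Choosing level~$3$ structures gives models of both abelian varieties over a field of degree $O(d)$. So (3) gives $N\ll(d\log2N)^\kappa$, and hence $d\gg N^{1/(2\kappa)}$.

Each of the $d$ conjugates of $s$ over $L$ lies on $V$ and admits a polarised isogeny of degree $N$. Apply Theorem~\ref{count} to the diagonal in $\Ag\times\Ag$, with the standard representation of $\gGSp_{2g}\times\gGSp_{2g}$. For integral $\gamma$ we have $N((1,\gamma))=\det\gamma$, so $d\ll N^{1/(4\kappa)}$. Thus $N$ is bounded, and Theorem~\ref{count} gives finiteness.
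\end{proof}

\section{Unconditional Zilber--Pink: transcendental field of definition}\label{sec:trans}

We spread $V$ out to a surface, as in \cite{BD,ADEF}, and find too many Hecke translates of one point in a fibre. The second step resembles Pink's treatment of Galois generic points \cite{Pink}, but a direct calculation takes the place of equidistribution.

In this section $\Gamma=\gSp_{2g}(\bZ)$, with principal congruence subgroups $\Gamma(m)$, and $\pi\colon\Hg\to\Ag$ is the uniformisation. Let $\Delta$ be the set of matrices
\[ \delta=\diag(a_1,\dotsc,a_g,b_1,\dotsc,b_g) \]
with positive integer entries such that $a_1=1$, $a_i\mid b_i$, and all the products $a_ib_i$ have the same value $\nu(\delta)$. By the symplectic elementary divisor theorem \cite[Lemma~3.3.6]{Andr}, every $T_\gamma$ equals $T_\delta$ for some $\delta\in\Delta$.

\subsection{Hecke translates of a point}

\begin{lemma}\label{dense}
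Let $\tau\in\Hg$ have Hodge generic image, let $m\geq1$, and let $\Delta'\subset\Delta$ be infinite. Then the Zariski closure $Z$ of $\pi(\Delta'\Gamma(m)\tau)$ has dimension at least~$2$.
\end{lemma}

\begin{proof}
In the standard subgroup $\gSL_2(\bR)^g\subset\gSp_{2g}(\bR)$, the components of $\delta/\sqrt{\nu(\delta)}$ are $n_i^{-1/2}\diag(1,n_i)$, with $n_i=b_i/a_i$. Choose a sequence in $\Delta'$ along which $n_1=\nu(\delta)\to\infty$. For $t>0$ and $n\geq1$, put $k=m\lceil t\sqrt n/m\rceil$ and $j=\lfloor n/k\rfloor$. The matrix
\[ \frac1{\sqrt n}\begin{pmatrix}j&-1\\1&0\end{pmatrix}\begin{pmatrix}1&0\\0&n\end{pmatrix}\begin{pmatrix}1&k\\0&1\end{pmatrix}
=\frac1{\sqrt n}\begin{pmatrix}j&jk-n\\1&k\end{pmatrix} \]
is bounded independently of $n$, and its bottom row tends to $(0,t)$ as $n\to\infty$.

Use this with $t=1$ in the last $g-1$ factors, and pass to a subsequence along which these factors converge to some $h\in\gSL_2(\bR)^{g-1}$. For each $t>0$, a further subsequence makes the first factor converge to a matrix $\beta_t=\left(\begin{smallmatrix}1/t&*\\0&t\end{smallmatrix}\right)$. We have multiplied $\delta$ by elements of $\Gamma$ on the left and $\Gamma(m)$ on the right, so $\pi(\beta_th\tau)\in Z$.

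On $\Hg$, the matrix $\beta_t$ multiplies the imaginary part of the $(1,1)$ entry by $t^{-2}$. Since $g\geq2$, it fixes the $(g,g)$ entry. Thus uncountably many points of $\pi^{-1}(Z)$ have the same $(g,g)$ entry.

If $\dim Z\leq1$, uncountably many of them lie over one irreducible curve $Z'$ which is a component of $Z$. This curve contains a Hecke translate of $\pi(\tau)$, so it is Hodge generic. Its preimage is a countable union of images of lifts $\xi$ as in section~\ref{ssec:hodge}. By the identity theorem, one of these lifts has constant $(g,g)$ entry. But its image is stable under a Zariski dense subgroup of $\gSp_{2g}$, and is therefore Zariski dense in the compact dual. This is a contradiction.
\end{proof}

\subsection{Spreading out}

\begin{proof}[Proof of Theorem~\ref{transcendental}]
Let $W$ be the Zariski closure of $p_1(V)$. Enlarge $K$ by adjoining transcendental elements one at a time and taking algebraic closures, stopping just before $V$ becomes defined over $K$. Then $V$ is defined over an extension of $K$ of transcendence degree one. The smallest closed $K$-subvariety $Y\subset W\times\Ag$ containing $V$ is therefore irreducible, of dimension at most~$2$.

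Suppose that the conclusion fails. The curve $V$ has finitely many $K$-points, and each $V\cap T_\delta$ is finite. So for infinitely many $\delta\in\Delta$ there is a point $(s_1,s_2)\in V\cap T_\delta$ which is not a $K$-point. As $T_\delta$ is finite over $\Ag$, neither is $s_1$. Hence $W$ is a curve, and the fibres of $Y\to W$ have dimension at most~$1$. The closed set $p_1(Y\cap T_\delta)$ is defined over $K$ and contains $s_1$, so it equals $W$.

The curve $W$ is Hodge generic because $V$ is. Take its lift $\xi\colon\tilde C\to\Hg$ and its monodromy group $\Lambda$. For each of our $\delta$ and each $z\in\tilde C$, some $\lambda\in\Gamma$ satisfies
\[ \bigl(\pi(\xi(z)),\,\pi(\delta\lambda\xi(z))\bigr)\in Y. \]
One value $\lambda=\lambda_\delta$ works for uncountably many $z$, hence for all $z$. Choose $\tau=\xi(z_0)$ with Hodge generic image. Applying deck transformations, we find that $\pi(\delta\lambda_\delta\Lambda\tau)$ lies in the fibre $Y_0\subset\Ag$ of $Y$ over $\pi(\tau)$.

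By strong approximation \cite{Nori,Wei}, a finitely generated Zariski dense subgroup of $\gSp_{2g}(\bZ)$ has open closure in $\gSp_{2g}(\hat\bZ)$. So there is an $m$ such that $\Gamma(m)\subset\Gamma(\nu)\Lambda$ for every $\nu$. For $\nu=\nu(\delta)$, the matrix $\nu\delta^{-1}$ is integral, so $\delta\Gamma(\nu)\subset\Gamma\delta$. As $\Gamma(m)$ and $\Gamma(\nu)$ are normal in $\Gamma$, it follows that
\[ \pi(\delta\Gamma(m)\lambda_\delta\tau)\subset\pi(\delta\lambda_\delta\Lambda\tau)\subset Y_0. \]
Infinitely many $\delta$ give the same coset $\Gamma(m)\lambda_\delta$. Since $\dim Y_0\leq1$, this contradicts Lemma~\ref{dense}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABRS} M.~Aka, E.~Breuillard, L.~Rosenzweig and N.~de Saxc\'e, \emph{Diophantine approximation on matrices and Lie groups}, Geom. Funct. Anal. 28 (2018).

\bibitem{And} Y.~Andr\'e, \emph{Mumford--Tate groups of mixed Hodge structures and the theorem of the fixed part}, Compos. Math. 82 (1992).

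\bibitem{Andr} A.~N.~Andrianov, \emph{Quadratic forms and Hecke operators}, Springer, 1987.

\bibitem{ADEF} V.~Aslanyan, G.~A.~Dill, S.~Eterovi\'c and G.~Fowler, \emph{Generic Zilber--Pink for Shimura varieties}, arXiv:2612.22702.

\bibitem{BGST} B.~Bakker, T.~W.~Grimm, C.~Schnell and J.~Tsimerman, \emph{Finiteness for self-dual classes in integral variations of Hodge structure}, \'Epijournal G\'eom. Alg\'ebrique (2023), arXiv:2112.06995.

\bibitem{BD} F.~Barroero and G.~A.~Dill, \emph{Distinguished categories and the Zilber--Pink conjecture}, Amer. J. Math. 147 (2025).

\bibitem{BN} G.~Binyamini and D.~Novikov, \emph{The Pila--Wilkie theorem for subanalytic families: a complex analytic approach}, Compos. Math. 153 (2017).

\bibitem{BP} E.~Bombieri and J.~Pila, \emph{The number of integral points on arcs and ovals}, Duke Math. J. 59 (1989).

\bibitem{BHC} A.~Borel and Harish-Chandra, \emph{Arithmetic subgroups of algebraic groups}, Ann. of Math. 75 (1962).

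\bibitem{DO} C.~Daw and M.~Orr, \emph{Quantitative reduction theory and unlikely intersections}, Int. Math. Res. Not. (2022).

\bibitem{DR} C.~Daw and J.~Ren, \emph{Applications of the hyperbolic Ax--Schanuel conjecture}, Compos. Math. 154 (2018).

\bibitem{Del} P.~Deligne, \emph{Vari\'et\'es de Shimura}, Proc. Sympos. Pure Math. 33, part~2, 1979.

\bibitem{Fal} G.~Faltings, \emph{Endlichkeitss\"atze f\"ur abelsche Variet\"aten \"uber Zahlk\"orpern}, Invent. Math. 73 (1983).

\bibitem{HP12} P.~Habegger and J.~Pila, \emph{Some unlikely intersections beyond Andr\'e--Oort}, Compos. Math. 148 (2012).

\bibitem{HP16} P.~Habegger and J.~Pila, \emph{O-minimality and certain atypical intersections}, Ann. Sci. \'Ec. Norm. Sup\'er. 49 (2016).

\bibitem{KT} B.~Klingler and S.~Tayou, \emph{The Zilber--Pink conjecture for varieties not defined over $\Qalg$}, arXiv:2504.00865.

\bibitem{MW} D.~Masser and G.~W\"ustholz, \emph{Isogeny estimates for abelian varieties, and finiteness theorems}, Ann. of Math. 137 (1993).

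\bibitem{Nori} M.~V.~Nori, \emph{On subgroups of $\mathrm{GL}_n(\mathbb F_p)$}, Invent. Math. 88 (1987).

\bibitem{OAI} OpenAI, \emph{Effective Zilber--Pink for mixed Shimura varieties}, preprint, December 2026.

\bibitem{Orr} M.~Orr, \emph{Unlikely intersections with Hecke translates of a special subvariety}, arXiv:1710.04092.

\bibitem{OrrSiegel} M.~Orr, \emph{Height bounds and the Siegel property}, Algebra Number Theory 12 (2018).

\bibitem{PS} J.~Pila and T.~Scanlon, \emph{Effective transcendental Zilber--Pink for variations of Hodge structures}, arXiv:2105.05845.

\bibitem{Pink} R.~Pink, \emph{A combination of the conjectures of Mordell--Lang and Andr\'e--Oort}, Progr. Math. 235, Birkh\"auser, 2005.

\bibitem{Sch} W.~Schmid, \emph{Variation of Hodge structure: the singularities of the period mapping}, Invent. Math. 22 (1973).

\bibitem{Urb} D.~Urbanik, \emph{Degrees of Hodge loci}, arXiv:2412.08924.

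\bibitem{Wei} B.~Weisfeiler, \emph{Strong approximation for Zariski-dense subgroups of semi-simple algebraic groups}, Ann. of Math. 120 (1984).

\end{thebibliography}

\end{document}
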